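\documentclass[12pt]{amsart}

\usepackage[left=2.8cm,top=2.8cm,right=2.8cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{bm}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\bbar}{\overline{b}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ip}{\I_{+}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\vac}{\mathbbm{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wt}{\textup{wt}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]

\title{A Residue Proof of General Genus Zhu Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

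\begin{document}

\begin{abstract}
We give a short proof of the Tuite--Welby formula for Zhu recursion for a vertex operator algebra on a genus $g$ Riemann surface in the Schottky uniformization. We show that the formula expresses the vanishing of the sum of the residues of a single function on the sphere, taken order by order in the sewing parameters. The proof uses neither genus zero Zhu recursion nor any convergence property of correlation functions. We also recover the matrix and Poincar\'e sum expressions for the universal coefficients.
\end{abstract}

\maketitle

\section{Introduction}
Zhu recursion is a basic means of computing correlation functions for a Vertex Operator Algebra (VOA). In its original form~\cite{Z} it removes one insertion from a genus one trace function, at the cost of elliptic coefficients which do not depend on the VOA. Gilroy and Tuite found a counterpart for two sewn tori~\cite{GT}. Tuite and Welby then established a formula valid at every genus in the Schottky uniformization~\cite[Theorem~4.2]{TW1}. Our aim is to give a short proof of this last formula, under the same hypotheses and with the same coefficients.

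The proof in~\cite{TW1} starts from a genus zero Ward identity and two genus zero recursion formulas. Together with the invariance of the bilinear form, these yield an infinite linear system for the correlation functions with a mode inserted on a handle. All but finitely many of the unknowns are eliminated and the solution is substituted back. The later treatment~\cite{TW3}, which includes intertwiners, also proceeds through genus zero recursion and a second recursion derived from the bilinear form. Here we do not solve for any correlation function. To remove a quasiprimary vector of weight $N$, we insert it at a variable point $z$, multiply by a kernel $\psi_{N}(x,z)$ and add up the residues in $z$. The residue at $z=x$ gives the function to be computed and those at the other insertion points give the reduction terms. The residues at the two ends of each handle cancel, apart from $2N-1$ terms.

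The argument draws on two earlier ideas. First, Tuite and Welby expand a meromorphic $N$-form on a Schottky surface by integrating it against the Bers quasiform, and they point out that the result has the shape of Zhu recursion~\cite[\S3]{TW2}, \cite[\S2]{TW3}. Green's functions play a similar role in the Ward identities of physics e.g.~\cite{EO}. This expansion rests on the analytic theory of Bers' Poincar\'e series~\cite{Be}, and it does not apply as it stands to a correlation function, which for a general VOA is only a formal series. Second, the cancellation of residues across a node is the reason that sewing produces formal conformal blocks~\cite{TUY}, \cite[\S10]{G}. What we add is that a formal kernel adapted to this cancellation is given by one explicit linear equation, whose solution is the kernel of~\cite{TW1}. The residue argument then requires no analysis and no Riemann surface theory.

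In Section~2 we fix the Schottky parameters and our conventions for residues of formal series. Section~3 recalls the standard facts about VOAs that we use.

Section~4 contains the proof. We show that the Laurent coefficients of a correlation function at the two ends of a handle are proportional, and we construct a kernel whose coefficients are proportional with the opposite sign. The recursion formula (Theorem~\ref{theor:Zhu}) follows at once, as do its versions for descendants and for modules of a subVOA.

In Section~5 we write out the kernel in components, which returns the matrix formulas that define the coefficients in~\cite{TW1}. We finish by deriving its Poincar\'e sum.

\section{The Schottky Scheme and Formal Residues}
\subsection{Schottky parameters}
Let $\Ip=\{1,\ldots,g\}$ and $\I=\{\pm1,\ldots,\pm g\}$. In the Schottky scheme e.g.~\cite{Fo,TW1} a genus $g$ surface is obtained from the sphere by removing discs about $2g$ points $w_{a}$, for $a\in\I$, and identifying their boundaries in pairs by the maps
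\begin{align}\label{eq:gamma}
\gamma_{a}z=w_{-a}+\frac{\rho_{a}}{z-w_{a}},\qquad \rho_{-a}=\rho_{a}.
\end{align}
Thus $\gamma_{-a}=\gamma_{a}^{-1}$. The Schottky group $\Gamma$ is freely generated by $\gamma_{1},\ldots,\gamma_{g}$. For us the sewing parameters $\bm{\rho}=(\rho_{1},\ldots,\rho_{g})$ are formal. So are the points $w_{a}$ and the insertion points $x,y_{1},\ldots,y_{n}$. We write $\del^{(j)}=\frac{1}{j!}\del^{j}$ and, for a function of two variables $x,y$, we write $\del^{(i,j)}=\del_{x}^{(i)}\del_{y}^{(j)}$.

\subsection{Formal residues}
Let $\K$ be a field containing $\C(x,\bm{y},\bm{w})$. We work in the ring $\K(z)[[\bm{\rho}]]$ of power series in $\bm{\rho}$ whose coefficients are rational functions of $z$. Statements about poles and about growth at $z=\infty$ refer to each coefficient separately, and the order of a pole may increase with the power of $\bm{\rho}$. An infinite sum is said to converge if only finitely many of its terms contribute to each monomial in $\bm{\rho}$.

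For $\phi\in\K(z)[[\bm{\rho}]]$, $c\in\K$ and $m\in\Z$, let $\phi[c;m]\in\K[[\bm{\rho}]]$ be the coefficient of $(z-c)^{m}$ in the Laurent expansion of $\phi$ about $z=c$. Then
\begin{align}\label{eq:resprod}
\Res_{z=c}\phi\,\eta=\sum_{m\in\Z}\phi[c;m]\,\eta[c;-m-1].
\end{align}
This sum converges because, up to any given order in $\bm{\rho}$, both $\phi$ and $\eta$ have poles of bounded order. Applying the residue theorem for rational functions to each coefficient we have
\begin{align}\label{eq:restheorem}
\sum_{c\in S}\Res_{z=c}\phi=0,
\end{align}
whenever $\phi=O(z^{-2})$ at infinity and all its poles lie in a finite set $S\subset\K$.

\section{Vertex Operator Algebras and Genus Zero Correlation Functions}
\subsection{The invariant bilinear form}
Let $V=\bigoplus_{r\ge0}V_{r}$ be a VOA with $\dim V_{r}<\infty$, vacuum vector $\vac$ and vertex operators $Y(u,z)=\sum_{m\in\Z}u(m)z^{-m-1}$ e.g.~\cite{FHL,LL}. We put $V_{r}=0$ for $r<0$. Recall that $u(m)\vac=0$ for $m\ge0$, and that $u(m)V_{r}\subset V_{r+N-1-m}$ when $u$ has weight $\wt(u)=N$.

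As in~\cite{TW1}, we take $V$ to be simple and self-dual with $V_{0}=\C\vac$ and $L(1)V_{1}=0$. Then $V$ has a non-degenerate symmetric invariant bilinear form with $\langle\vac,\vac\rangle=1$, for which distinct weight spaces are orthogonal~\cite{FHL,Li}.

From now on $u$ is a quasiprimary vector of weight $N\ge1$, so that $L(1)u=0$. (A vector of weight zero is a multiple of $\vac$ and needs no reduction.) For such a vector, invariance of the form reads
\begin{align}\label{eq:adjoint}
\langle u(m)v,v'\rangle=(-1)^{N}\langle v,u(2N-2-m)v'\rangle,\qquad v,v'\in V,\quad m\in\Z.
\end{align}

\subsection{Genus zero $n$-point functions}
For $v_{1},\ldots,v_{n}\in V$ let
\begin{align*}
Z^{(0)}(\bm{v,y}):=\langle\vac,Y(v_{1},y_{1})\cdots Y(v_{n},y_{n})\vac\rangle .
\end{align*}
We quote the rationality, commutativity and associativity of vertex operators in the following textbook form e.g.~\cite[Chapter~3]{FHL}, \cite[\S4.5]{FBZ}.
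\begin{proposition}\label{prop:standard}
$Z^{(0)}(\bm{v,y})$ is the expansion for $|y_{1}|>\cdots>|y_{n}|$ of a rational function, denoted by the same symbol, which has poles only at $y_{i}=y_{j}$ and is symmetric in the pairs $(v_{k},y_{k})$. The Laurent expansion of $Z^{(0)}(u,z;\bm{v,y})$ about $z=y_{k}$ is
\begin{align*}
\sum_{m\in\Z}Z^{(0)}(\ldots;u(m)v_{k},y_{k};\ldots)\,(z-y_{k})^{-m-1}.
\end{align*}
\end{proposition}
Taking $v=\vac$ in \eqref{eq:adjoint} shows that $\langle\vac,u(m)v'\rangle=0$ for all $m\le2N-2$. Hence
\begin{align}\label{eq:decay}
Z^{(0)}(u,z;\bm{v,y})=O(z^{-2N})\quad\mbox{at }z=\infty.
\end{align}

\section{Genus $g$ Zhu Recursion}
\subsection{Genus $g$ formal $n$-point functions}
Let $\{b\}$ be a homogeneous basis of $V$ with dual basis $\{\bbar\}$. For each $a\in\Ip$ let $b_{a}$ run over this basis and put $b_{-a}:=\rho_{a}^{\wt(b_{a})}\,\bbar_{a}$. Following~\cite{TW1}, the genus $g$ formal $n$-point function is
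\begin{align}\label{eq:Zg}
Z_{V}^{(g)}(\bm{v,y}):=\sum_{b_{1},\ldots,b_{g}}Z^{(0)}(\bm{v,y};b_{-1},w_{-1};b_{1},w_{1};\ldots;b_{-g},w_{-g};b_{g},w_{g}).
\end{align}
The coefficient of each monomial in $\bm{\rho}$ is a finite sum of genus zero functions. For $a\in\I$ and $m\in\Z$ we also define
\begin{align}\label{eq:oa}
o_{a}(m):=\sum_{b_{1},\ldots,b_{g}}Z^{(0)}(\bm{v,y};\ldots;u(m)b_{a},w_{a};\ldots).
\end{align}
The function to be reduced is
\begin{align*}
H(z):=Z_{V}^{(g)}(u,z;\bm{v,y})\in\K(z)[[\bm{\rho}]].
\end{align*}
By Proposition~\ref{prop:standard} and \eqref{eq:decay}, it is $O(z^{-2N})$ at infinity and has poles only at the points $y_{k}$ and $w_{a}$, where its Laurent coefficients are
\begin{align}\label{eq:Hcoeff}
H[y_{k};-m-1]=Z_{V}^{(g)}(\ldots;u(m)v_{k},y_{k};\ldots),\qquad H[w_{a};-m-1]=o_{a}(m).
\end{align}
The two ends of a handle are related by the usual adjoint identity, cf.~\cite[Lemma~4.1]{TW1} and \cite[Lemma~10.2]{G}.
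\begin{lemma}\label{lem:handle}
For all $a\in\Ip$ and $m\in\Z$ we have
\begin{align*}
o_{-a}(2N-2-m)=(-1)^{N}\rho_{a}^{N-1-m}\,o_{a}(m).
\end{align*}
\end{lemma}
\begin{proof}
Let $r\in\Z$ and $s=r+N-1-m$. In $V_{s}\otimes V_{r}$ we have
\begin{align}\label{eq:tensor}
\sum_{b\in V_{s}}b\otimes u(2N-2-m)\bbar=(-1)^{N}\sum_{b\in V_{r}}u(m)b\otimes\bbar,
\end{align}
since, by \eqref{eq:adjoint}, pairing the second factor with any $v\in V_{r}$ gives $(-1)^{N}u(m)v$ on both sides. Multiply by $\rho_{a}^{s}=\rho_{a}^{N-1-m}\rho_{a}^{r}$, insert the first factor at $w_{a}$ and the second at $w_{-a}$, and sum over $r$ and over the bases on the other handles.
\end{proof}

\subsection{The kernel $\psi_{N}(x,z)$}
Choose any Laurent series $f_{0},\ldots,f_{2N-2}$ and, as in~\cite{TW1}, let
\begin{align*}
\psi_{N}^{(0)}(x,z):=\frac{1}{x-z}+\sum_{\ell=0}^{2N-2}f_{\ell}(x)z^{\ell}.
\end{align*}
The $f_{\ell}$ will enter only through the quantities $f_{\ell}(x)$ and $\del^{(m)}f_{\ell}(w_{a})$, which we take to lie in $\K$. No relation among these quantities is used, so they may even be independent variables. Note that
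\begin{align}\label{eq:dpsi0}
\del^{(m,0)}\psi_{N}^{(0)}(w_{a},z)=-\frac{1}{(z-w_{a})^{m+1}}+\sum_{\ell=0}^{2N-2}\del^{(m)}f_{\ell}(w_{a})\,z^{\ell}.
\end{align}
Define a $\K[[\bm{\rho}]]$-linear operator $T$ on $\K(z)[[\bm{\rho}]]$ by
\begin{align}\label{eq:T}
(T\phi)(z):=(-1)^{N}\sum_{a\in\I}\sum_{m\ge0}\rho_{a}^{m+N}\,\phi[w_{a};m+2N-1]\;\del^{(m,0)}\psi_{N}^{(0)}(w_{-a},z).
\end{align}
Since $T$ raises the order in $\bm{\rho}$, the equation
\begin{align}\label{eq:psi}
\psi_{N}=\psi_{N}^{(0)}+T\psi_{N}
\end{align}
has the unique solution $\psi_{N}(x,z)=\sum_{k\ge0}T^{k}\psi_{N}^{(0)}(x,z)$. For $a\in\I$ and $m\in\Z$ we let
\begin{align}
\chi_{a}(x;m)&:=\psi_{N}(x,\cdot)[w_{a};m],\notag
\\
\theta_{a}(x;m)&:=\chi_{a}(x;m)+(-1)^{N}\rho_{a}^{N-1-m}\chi_{-a}(x;2N-2-m),\label{eq:theta}
\end{align}
where $\theta_{a}(x;m)$ may contain finitely many negative powers of $\rho_{a}$.
\begin{lemma}\label{lem:kernel}
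As a function of $z$, the kernel $\psi_{N}(x,z)$ is $O(z^{2N-2})$ at infinity. It has a simple pole of residue $-1$ at $z=x$, and its other finite poles lie at the points $w_{a}$. Furthermore $\theta_{a}(x;m)=0$ unless $0\le m\le2N-2$.
\end{lemma}
\begin{proof}
The growth and the poles are read off from \eqref{eq:dpsi0}--\eqref{eq:psi}. So is the principal part at $z=w_{-a}$, which is given by
\begin{align*}
\chi_{-a}(x;-m-1)=-(-1)^{N}\rho_{a}^{m+N}\chi_{a}(x;m+2N-1),\qquad a\in\I,\quad m\ge0.
\end{align*}
This says that $\theta_{a}(x;m+2N-1)=0$. With $a$ replaced by $-a$ it says that $\theta_{a}(x;-m-1)=0$.
\end{proof}
\begin{remark}
Formally, $\theta_{a}(x;m)$ is the coefficient of $(z-w_{a})^{m}$ in the jump $\psi_{N}(x,z)-\psi_{N}(x,\gamma_{a}z)\gamma_{a}'(z)^{1-N}$, where the second term is computed from the Laurent expansion about $w_{-a}$. The operator $T$ supplies exactly the poles needed to make this jump a polynomial of degree at most $2N-2$, as it is for the Bers quasiform.
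\end{remark}

\subsection{The recursion formula}
We may assume by linearity that the $v_{k}$ are homogeneous. With $\bm{dy^{\wt(v)}}=\prod_{k}dy_{k}^{\wt(v_{k})}$, introduce the formal differentials
\begin{align*}
\F_{V}^{(g)}(\bm{v,y})&:=Z_{V}^{(g)}(\bm{v,y})\,\bm{dy^{\wt(v)}},
&O_{a}(u;\bm{v,y};\ell)&:=o_{a}(\ell)\,\bm{dy^{\wt(v)}},
\\
\Psi_{N}(x,y)&:=\psi_{N}(x,y)\,dx^{N}dy^{1-N},
&\Theta_{a}(x;\ell)&:=\theta_{a}(x;\ell)\,dx^{N}.
\end{align*}
The last two depend on $N$ and on the $f_{\ell}$, but not on $V$ or on the inserted vectors.
\begin{theorem}[Quasiprimary Genus $g$ Zhu Recursion]\label{theor:Zhu}
Let $u\in V$ be quasiprimary of weight $N\ge1$ and let $v_{1},\ldots,v_{n}\in V$, where $n\ge0$. Then for every choice of the $f_{\ell}$
\begin{align}
\F_{V}^{(g)}(u,x;\bm{v,y})&=\sum_{a=1}^{g}\sum_{\ell=0}^{2N-2}\Theta_{a}(x;\ell)\,O_{a}(u;\bm{v,y};\ell)\notag
\\
&\quad+\sum_{k=1}^{n}\sum_{j\ge0}\del^{(0,j)}\Psi_{N}(x,y_{k})\,dy_{k}^{j}\,\F_{V}^{(g)}(\ldots;u(j)v_{k},y_{k};\ldots).\label{eq:Zhu}
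\end{align}
\end{theorem}
\begin{proof}
The product $\psi_{N}(x,z)H(z)$ is $O(z^{-2})$ at infinity, so by \eqref{eq:restheorem} its residues at the points $x$, $y_{k}$ and $w_{a}$ add up to zero. We compute them from \eqref{eq:resprod} and \eqref{eq:Hcoeff}. The residue at $x$ is $-H(x)$. The kernel is regular at $y_{k}$, so the residue there is the finite sum
\begin{align*}
\sum_{j\ge0}\del^{(0,j)}\psi_{N}(x,y_{k})\,Z_{V}^{(g)}(\ldots;u(j)v_{k},y_{k};\ldots).
\end{align*}
For $a\in\Ip$, the residues at $w_{a}$ and $w_{-a}$ together give
\begin{align*}
&\sum_{m\in\Z}\Big(\chi_{a}(x;m)\,o_{a}(m)+\chi_{-a}(x;2N-2-m)\,o_{-a}(2N-2-m)\Big)
\\
&\qquad=\sum_{m\in\Z}\theta_{a}(x;m)\,o_{a}(m)=\sum_{\ell=0}^{2N-2}\theta_{a}(x;\ell)\,o_{a}(\ell),
\end{align*}
by Lemma~\ref{lem:handle} and then Lemma~\ref{lem:kernel}. Adding these contributions and multiplying by $dx^{N}\bm{dy^{\wt(v)}}$ we obtain \eqref{eq:Zhu}, since $\wt(u(j)v_{k})=\wt(v_{k})+N-1-j$.
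\end{proof}
\begin{remark}
Proposition~\ref{prop:matrix} below shows that $\Psi_{N}$ and $\Theta_{a}$ are the series defined in~\cite{TW1}, so that Theorem~\ref{theor:Zhu} is precisely Theorem~4.2 of that paper. Genus zero Zhu recursion is the special case in which $\I$ is empty.
\end{remark}
The terms $o_{a}(\ell)$ do not depend on $x$, and $Y(L(-1)u,x)=\del_{x}Y(u,x)$. Differentiating \eqref{eq:Zhu} therefore gives
\begin{corollary}[Recursion for Descendants]
For all $i\ge0$ we have
\begin{align*}
\F_{V}^{(g)}\left(\tfrac{1}{i!}L(-1)^{i}u,x;\bm{v,y}\right)&=\sum_{a=1}^{g}\sum_{\ell=0}^{2N-2}\del^{(i)}\Theta_{a}(x;\ell)\,dx^{i}\,O_{a}(u;\bm{v,y};\ell)
\\
&\quad+\sum_{k=1}^{n}\sum_{j\ge0}\del^{(i,j)}\Psi_{N}(x,y_{k})\,dx^{i}dy_{k}^{j}\,\F_{V}^{(g)}(\ldots;u(j)v_{k},y_{k};\ldots).
\end{align*}
\end{corollary}
The module version~\cite[Theorem~4.3]{TW1} follows in the same way. Let $U$ be a subVOA of $V$, let $V=\bigoplus_{\alpha}\W_{\alpha}$ be a decomposition into graded $U$-modules, and choose the basis $\{b\}$ to be a union of bases of the $\W_{\alpha}$.
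\begin{corollary}[Recursion for Modules]
Let $u\in U$ and fix $\alpha_{1},\ldots,\alpha_{g}$. Then \eqref{eq:Zhu} holds, with the same $\Psi_{N}$ and $\Theta_{a}$, when the sums \eqref{eq:Zg} and \eqref{eq:oa} are restricted to $b_{a}\in\W_{\alpha_{a}}$ for each $a\in\Ip$.
\end{corollary}
\begin{proof}
Only \eqref{eq:tensor} has to be checked again. Let $P$ be the projection onto $\W_{\alpha_{a}}$. Pairing the restricted sums with $v\in V_{r}$ gives $(-1)^{N}Pu(m)v$ on the left and $(-1)^{N}u(m)Pv$ on the right. These agree because $P$ is a map of $U$-modules.
\end{proof}

\section{Explicit Formulas for $\Psi_{N}(x,y)$ and $\Theta_{a}(x;\ell)$}
\subsection{The matrix formulas}
In~\cite{TW1} the coefficients are defined in terms of a row vector $p(x)$, a column vector $q(y)$ and matrices $R$ and $\Delta$. These are indexed by $a,b\in\I$ and $m,j\ge0$, with entries
\begin{align*}
p_{b}(x;j)&:=\rho_{b}^{\frac{j}{2}}\,\del^{(0,j)}\psi_{N}^{(0)}(x,w_{b}),
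\\
q_{a}(y;m)&:=(-1)^{N}\rho_{a}^{\frac{m+1}{2}}\,\del^{(m,0)}\psi_{N}^{(0)}(w_{-a},y),
\\
R_{ab}(m,j)&:=(-1)^{N}\rho_{a}^{\frac{m+1}{2}}\rho_{b}^{\frac{j}{2}}\times
\begin{cases}
\del^{(m,j)}\psi_{N}^{(0)}(w_{-a},w_{b}),&b\neq-a,\\[3pt]
\sum_{\ell=j}^{2N-2}\binom{\ell}{j}w_{b}^{\ell-j}\,\del^{(m)}f_{\ell}(w_{b}),&b=-a,
\end{cases}
\\
\Delta_{ab}(m,j)&:=\delta_{ab}\,\delta_{m,j+2N-1}.
\end{align*}
Put $\widetilde{p}=p\Delta$, $\widetilde{R}=R\Delta$ and $(I-\widetilde{R})^{-1}=\sum_{k\ge0}\widetilde{R}^{\,k}$. The displayed powers of the sewing parameters make this sum, and all the products below, converge as series in the $\rho_{a}^{1/2}$.
\begin{proposition}\label{prop:matrix}
For $a\in\I$ and $\ell\ge0$ we have
\begin{align*}
\psi_{N}(x,y)&=\psi_{N}^{(0)}(x,y)+\widetilde{p}(x)(I-\widetilde{R})^{-1}q(y),
\\
\chi_{a}(x;\ell)&=\rho_{a}^{-\frac{\ell}{2}}\left(p(x)+\widetilde{p}(x)(I-\widetilde{R})^{-1}R\right)_{a}(\ell).
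\end{align*}
\end{proposition}
\begin{proof}
Let $\kappa$ be the row vector with entries $\kappa_{a}(m)=\rho_{a}^{m/2}\chi_{a}(x;m)$ for $m\ge0$. Then \eqref{eq:psi} reads
\begin{align*}
\psi_{N}(x,z)=\psi_{N}^{(0)}(x,z)+\kappa\Delta\,q(z).
\end{align*}
For $j\ge0$, the map $\phi\mapsto\rho_{b}^{j/2}\phi[w_{b};j]$ sends $\psi_{N}^{(0)}(x,z)$ to $p_{b}(x;j)$ and, by \eqref{eq:dpsi0}, sends $q_{a}(z;m)$ to $R_{ab}(m,j)$. Hence $\kappa=p+\kappa\Delta R$. Multiplying on the right by $\Delta$ we find $\kappa\Delta=\widetilde{p}\,(I-\widetilde{R})^{-1}$, and both formulas follow.
\end{proof}
These two formulas, together with \eqref{eq:theta}, are the definitions of $\psi_{N}$, $\chi_{a}$ and $\theta_{a}$ in~\cite[\S4.4]{TW1}.

\subsection{The Poincar\'e sum}
The series $\sum_{k}T^{k}\psi_{N}^{(0)}$ also leads directly to the Poincar\'e sum found in~\cite[\S5.1]{TW1}. Let $\gamma=\gamma_{a_{1}}\cdots\gamma_{a_{k}}$ be a reduced word of length $k\ge1$. By \eqref{eq:gamma} and induction on $k$, the point $\gamma x$ is a series in $\K[[\bm{\rho}]]$ with constant term $w_{-a_{1}}$. We interpret $\psi_{N}^{(0)}(\gamma x,z)$ by Taylor expansion as
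\begin{align}\label{eq:Taylor}
\psi_{N}^{(0)}(\gamma x,z)=\sum_{m\ge0}(\gamma x-w_{-a_{1}})^{m}\,\del^{(m,0)}\psi_{N}^{(0)}(w_{-a_{1}},z).
\end{align}
\begin{proposition}
As a formal series in $\bm{\rho}$ we have
\begin{align*}
\psi_{N}(x,z)=\sum_{\gamma\in\Gamma}\gamma'(x)^{N}\psi_{N}^{(0)}(\gamma x,z).
\end{align*}
\end{proposition}
\begin{proof}
Let $\xi=\gamma x$ for a reduced word $\gamma$ of length $k\ge0$, and consider $\phi(z)=\psi_{N}^{(0)}(\xi,z)$. The polynomial part of $\phi$ has degree at most $2N-2$ and so does not contribute to $\phi[w_{a};m+2N-1]$ for $m\ge0$. If $k\ge1$ and $a=-a_{1}$, the rest of $\phi$ contains only negative powers of $z-w_{a}$, so this coefficient vanishes. Otherwise $\gamma_{a}\gamma$ is reduced and the coefficient is $(\xi-w_{a})^{-m-2N}$. But \eqref{eq:gamma} implies
\begin{align*}
(-1)^{N}\rho_{a}^{m+N}(\xi-w_{a})^{-m-2N}=\gamma_{a}'(\xi)^{N}(\gamma_{a}\xi-w_{-a})^{m}.
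\end{align*}
Thus \eqref{eq:T} and \eqref{eq:Taylor} give $T\phi=\sum_{a}\gamma_{a}'(\xi)^{N}\psi_{N}^{(0)}(\gamma_{a}\xi,z)$, summed over those $a$ for which $\gamma_{a}\gamma$ is reduced. By induction and the chain rule, $T^{k}\psi_{N}^{(0)}$ is the part of the Poincar\'e sum coming from words of length $k$.
\end{proof}
\begin{remark}
The analytic convergence of this sum for suitable $f_{\ell}$, and the resulting description of the $\Theta_{a}(x;\ell)$ as holomorphic $N$-forms, are separate results for which we refer to~\cite{Be}, \cite[\S5]{TW1} and~\cite{TW2}. They are not needed for Theorem~\ref{theor:Zhu}.
\end{remark}

\end{document}
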